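\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wind}{\operatorname{wind}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A Winding Number Criterion for Homogeneous Operators]{A Winding Number Criterion for Analytic Semigroups in Weighted $L_p$-Spaces on the Half-Line Generated by Homogeneous Operators}
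\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of local and nonlocal operators
$$
\cA=x^{-\gamma}\,\Psi(x\partial_x),\quad x>0,
$$
with complex symbols of arbitrary order, we give a necessary and sufficient condition for a realization of $-\cA$ to generate an analytic semigroup in $L_p((0,\infty),x^m\rd x)$, $1\le p<\infty$. The admissible weights are determined by two winding numbers of $\Psi$. We also find all dilation-invariant generators, their domains, their angle of analyticity, and the large time behavior of their semigroups. The results apply to self-similar diffusion-growth-fragmentation equations.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $\gamma\in\R\setminus\{0\}$, let $I\subset\R$ be an open interval, and let $\Psi$ be holomorphic on the strip $\St_I:=\{z\in\C\,|\,\re z\in I\}$. Writing $D:=x\partial_x$, we study the operator
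\begin{equation}\label{A}
\cA f(x):=x^{-\gamma}\,\Psi(D)f(x),\quad x>0,
\end{equation}
which acts on powers by $\cA x^z=\Psi(z)x^{z-\gamma}$. This is the form taken by linear operators on the half-line that are homogeneous under dilations. We ask when $-\cA$, with a suitable domain, generates an analytic semigroup on
$$
L_{p,m}:=L_p((0,\infty),x^m\rd x),\quad p\in[1,\infty),\quad m\in\R.
$$

For real quadratic $\Psi$, generation results are obtained in \cite{MOSS,MNS1,MNS2} when $p>1$ and by Guidotti, Lauren\c{c}ot, and Walker \cite{GLW} when $p=1$. Quadratic symbols with complex roots are treated in $L_2$ in \cite{BDG,MS}. These works use Bessel functions, which are tied to the second-order case, and several applications lead beyond it. The motivation of \cite{GLW} is the diffusion-growth-fragmentation equation, whose symbol in the self-similar regime is not a polynomial. The thin-film equation gives symbols of degree four, which are handled in \cite{GGKO} by energy estimates under a coercivity condition. Linearized kinetic equations give nonlocal operators without a maximum principle \cite{BZ,EMV}. Finally, in the theory of cone operators, the resolvent estimate for the homogeneous model operator is a hypothesis which has to be checked in each case \cite{SS,GKM}. Our aim is a single criterion that uses neither positivity nor coercivity and that is also necessary.

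The inversion $x\mapsto1/x$ replaces $(\gamma,\Psi(z),m)$ by $(-\gamma,\Psi(-z),-m-2)$, so we assume $\gamma>0$ unless stated otherwise. We fix $p\in[1,\infty)$ and set
$$
X^s:=L_{p,-sp-1},\qquad \sigma:=-\frac{m+1}{p},\qquad \tau:=\sigma+\gamma,
$$
so that $L_{p,m}=X^\sigma$. We assume that $\tau\in I$, which ensures that $\cA$ maps $\cD:=C_c^\infty((0,\infty))$ into $X^\sigma$. The distribution $\cA f$ is defined for $f\in X^s$ with $s\in I$. A \emph{realization} of $\cA$ is its restriction to a subspace lying between $\cD$ and
$$
D_{\max}:=\Big\{f\in X^\sigma\cap\bigcup_{s\in I}X^s\,\Big|\,\cA f\in X^\sigma\Big\}.
$$
It is \emph{dilation-invariant} if its domain is.

Let $\hat f(z):=\int_0^\infty x^{-z-1}f(x)\,\rd x$. For a compact interval $J$, the Wiener algebra $\W_J$ consists of the functions $\hat k$ on $\St_J$ with
$$
\|\hat k\|_{\W_J}:=\int_0^\infty|k(x)|\max_{s\in J}x^{-s-1}\,\rd x<\infty.
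$$
We call $\Psi$ \emph{regular} if it is polynomially bounded on $\St_J$ for all compact $J\subset I$ and one of the following holds:
\begin{itemize}
\item[(r1)] for all compact $J\subset I$, the functions $1/(M+\Psi)$ and $\Psi'/(M+\Psi)$ belong to $\W_J$ for large $M>0$, and the latter tends to zero in $\W_J$ as $M\to\infty$;
\item[(r2)] there is $c>0$ such that $\Psi-c\in\W_J$ for all compact $J\subset I$.
\end{itemize}
We put $\Psi_M:=M+\Psi$ in the first case and $\Psi_M:=c$ in the second. The main examples for (r1) are the \emph{elliptic} symbols of order $\beta>0$ and angle $\omega\in[0,\pi/2)$, by which we mean that
\begin{equation}\label{ell}
|\Psi(z)|\asymp|z|^\beta,\qquad\Psi'(z)=O(|z|^{\beta-1}),\qquad\limsup|\arg\Psi(z)|\le\omega
\end{equation}
as $|z|\to\infty$ in each $\St_J$.

If $s\in I$ and $\Psi$ has no zero on the line $\re z=s$, let
$$
n(s):=\text{winding number about $0$ of }\ \xi\mapsto\frac{\Psi}{\Psi_M}(s+i\xi),\quad\xi\in[-\infty,\infty].
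$$
This integer does not depend on $M$ for large $M$. By the argument principle, it increases by one for each zero of $\Psi$ that the line passes when moving to the right. Let $n(\tau\pm)$ be its one-sided limits at $\tau$ and $n(\sigma+):=\inf\{n(s)\,|\,s\in I,\ s>\sigma\}$. Let $N_1$ be the number of \emph{distinct} zeros of $\Psi$ on the line $\re z=\tau$, and let $N_p:=0$ for $p>1$. The criterion reads
\begin{equation}\label{W}
n(\sigma+)\le0\le n(\tau-)+N_p.\tag{W}
\end{equation}

Boundary conditions at $x=0$ are encoded by polynomials. A monic polynomial $q$ is \emph{admissible} if its roots lie in $\St_{I\cap(\sigma,\tau]}$, the quotient $\Psi/q$ is holomorphic, and on the line $\re z=\tau$ this quotient has no zeros when $p>1$ and only simple zeros when $p=1$. We denote by $Z_q$ the set of zeros of $\Psi/q$ on that line, and by $A_q$ the closure in $X^\sigma$ of the restriction of $\cA$ to
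$$
E_q:=\big\{f\in C^\infty((0,\infty))\,\big|\,f=0\text{ near }\infty,\ q(D)f=0\text{ near }0\big\}.
$$

\begin{thm}\label{T1}
Let $\gamma>0$, $p\in[1,\infty)$, and $\theta\in(0,\pi/2]$. Let $\Psi$ be regular and $\tau\in I$.
\begin{itemize}
\item[(a)] If \eqref{W} fails, then no realization of $-\cA$ generates a strongly continuous semigroup on $L_{p,m}$.
\item[(b)] Some realization of $-\cA$ generates an analytic semigroup of angle $\theta$ on $L_{p,m}$ if and only if \eqref{W} holds and $-\Psi(D)$, with its maximal domain, generates an analytic semigroup of angle $\theta$ on $X^\tau$.
\item[(c)] If the conditions in {\rm(b)} hold, then the dilation-invariant realizations of $-\cA$ generating strongly continuous semigroups are exactly the operators $-A_q$ with $q$ admissible and
$$
\deg q=n(\tau+).
$$
Each of them generates a bounded analytic semigroup of angle $\theta$. If $p>1$ and $M+\Psi(D)$ has maximal regularity for large $M$, then so does $A_q$.
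\end{itemize}
\end{thm}

Here maximal regularity means maximal $L_r$-regularity on the time interval $(0,\infty)$, $1<r<\infty$. For an elliptic symbol, all the conditions on $\Psi(D)$ hold with $\theta=\pi/2-\omega$, see Proposition~\ref{PB}. Only \eqref{W} then remains to be checked. In particular, $\Psi(D)$ may have spectrum far into the left half-plane and the semigroup is still bounded. The domain of $A_q$ is computed in Lemma~\ref{Ldom}.

The term $N_1$ explains why an endpoint weight is allowed in \cite{GLW} but not in \cite{MNS2}. In $L_1$, each distinct zero on the line $\re z=\tau$ provides a conservation law which may serve as a boundary condition. These laws determine the large time behavior.

\begin{thm}\label{T2}
Let $-A_q$ be one of the generators in Theorem~\ref{T1}~{\rm(c)}. For each $\zeta\in Z_q$, the moment $\hat f(\zeta-\gamma)$ is conserved by the semigroup, and there is $G_\zeta\in X^\sigma$ such that
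$$
u_\zeta(t,x):=t^{(\zeta-\gamma)/\gamma}\,G_\zeta\big(xt^{-1/\gamma}\big)
$$
solves $\partial_tu+A_qu=0$ for $t>0$. Moreover,
$$
\lim_{t\to\infty}\Big\|e^{-tA_q}f-\sum_{\zeta\in Z_q}\hat f(\zeta-\gamma)\,u_\zeta(t)\Big\|_{X^\sigma}=0,\qquad f\in X^\sigma.
$$
\end{thm}

The proof of Theorem~\ref{T1} needs no formula for the kernel. We first show by freezing the coefficient that $x^{-\gamma}\Psi_M(D)$ is sectorial for large $M$. Conjugation by a multiplier $R(D)$ then multiplies the symbol by $R(z-\gamma)/R(z)$, and every factor with winding number zero has this form up to a small error. This yields the Fredholm index of $\lambda+A_q$. For the endpoint case $p=1$ we show in addition that homogeneity prevents the kernel and the cokernel from being nontrivial simultaneously.

Several of these ideas have a history. The importance of the interval on which $n$ vanishes was recognized by Balk and Zakharov \cite{BZ} in their stability analysis of Kolmogorov spectra. Intertwining through a difference equation is used for self-similar Markov semigroups in \cite{PSav,PSar}. The description of closed extensions by indicial roots is standard for cone operators \cite{SS,GKM}, and the last step is modeled on Coburn's lemma for Toeplitz operators \cite{Co}.

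We now state two applications. The first concerns differential operators.

\begin{thm}\label{T3}
Let $k\ge1$, $\alpha<2k$, $p\in[1,\infty)$, $m\in\R$, and $a_0,\dots,a_{2k}\in\C$ with $\re\big((-1)^ka_{2k}\big)>0$. Consider
$$
\cA f(x):=x^\alpha\sum_{j=0}^{2k}\frac{a_j}{x^{2k-j}}f^{(j)}(x),
$$
for which $\gamma=2k-\alpha$ and $\Psi(z)=\sum_ja_jz(z-1)\cdots(z-j+1)$. Some realization of $-\cA$ generates a strongly continuous semigroup on $L_{p,m}$ if and only if the roots $z_1,\dots,z_{2k}$ of $\Psi$ can be numbered so that $\re z_j>\sigma$ for $j>k$ and,
\begin{itemize}
\item[(c1)] if $p>1$, then $\re z_j<\tau$ for $j\le k$;
\item[(c2)] if $p=1$, then $\re z_j\le\tau$ for $j\le k$, and those of $z_1,\dots,z_k$ with real part $\tau$ are pairwise distinct.
\end{itemize}
Given such a numbering, let $q$ be the product of the factors $z-z_j$ with $j>k$ and $\re z_j\le\tau$. Then $-A_q$ generates a bounded analytic semigroup of angle $\pi/2-|\arg((-1)^ka_{2k})|$, and $A_q$ has maximal regularity when $p>1$.
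\end{thm}

\begin{rem}
For $-\cA=x^\alpha(\partial_x^2+ax^{-1}\partial_x+bx^{-2})$ with $\alpha<2$ and $a,b\in\C$, put $\delta:=\re\sqrt{(a-1)^2-4b}\ge0$. The condition becomes
$$
\frac{\re a-1-\delta}{2}<\frac{m+1}{p}<\frac{\re a+3-2\alpha+\delta}{2},
$$
with equality allowed on the right exactly when $p=1$. For real coefficients, $\delta>0$, and $p=1$, this is the range found in \cite{GLW}, which is therefore optimal.
\end{rem}

The second application is the diffusion-growth-fragmentation equation $\partial_tu=\mathcal{L}u$ with
\begin{equation}\label{dgf}
\mathcal{L}u:=d\,\partial_x^2(x^\alpha u)+g\,\partial_x(x^{\alpha-1}u)-\nu_1x^{\alpha-2}u+\int_{(0,1)}\Big(\frac xr\Big)^{\alpha-2}u\Big(\frac xr\Big)\frac{\nu(\rd r)}{r}.
\end{equation}
Here $\alpha\neq2$, $g\in\R$, and the daughter distribution $\nu$ is a non-negative measure on $(0,1)$ whose moments $\nu_j:=\int r^j\nu(\rd r)$ satisfy $j_0:=\inf\{j\,|\,\nu_j<\infty\}<1$. We assume either that $d>0$, or that $d=g=0$ and $\nu\ne0$ is absolutely continuous. All terms in \eqref{dgf} scale alike, so fragmentation changes the range of admissible weights. The range is governed by the convex function
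$$
\kappa(j):=d\,j(j-1)-gj+\nu_j-\nu_1,\quad j>j_0.
$$

\begin{thm}\label{T4}
Assume that $K:=\{j>j_0\,|\,\kappa(j)\le0\}$ is non-empty, as is the case when $g\ge0$. Let $j_-:=\inf K$, $j_+:=\sup K$, and $m>j_0$. Some realization of $\mathcal{L}$ generates a strongly continuous semigroup on $L_{1,m}$ if and only if
\begin{itemize}
\item[(c1)] $\alpha<2$ and $j_-+\alpha-2<m\le j_+$, or
\item[(c2)] $\alpha>2$ and $j_-\le m<j_++\alpha-2$.
\end{itemize}
In that case, the Dirichlet realization defined in Section~\ref{S5} generates a positive semigroup which is bounded analytic of angle $\pi/2$, and contractive if $m\in K$.

Let, in addition, $g=0$ and $m=1$. If
\begin{equation}\label{thr}
(2-\alpha)\Big(d-\int_{(0,1)}r|\ln r|\,\nu(\rd r)\Big)\ge0,
\end{equation}
then this semigroup conserves the mass $\int_0^\infty xu\,\rd x$, and each solution approaches in $L_{1,1}$ a self-similar solution with the same mass. Otherwise each solution tends to zero in $L_{1,1}$.
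\end{thm}

Measure-valued solutions of such equations are constructed in \cite{BW} from self-similar Markov processes. The roots of $\kappa$ also appear there, and \eqref{thr} corresponds to Lamperti's classification of these processes \cite{La}. For pure fragmentation, convergence to self-similarity is known, see \cite{EMR}. Constant diffusion with locally bounded fragmentation rates is studied in \cite{LW}.

Section~\ref{S2} sets up the calculus of multipliers. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, Theorem~\ref{T3} in Section~\ref{S4}, and Theorem~\ref{T4} in Section~\ref{S5}. The appendices contain a commutator estimate and the facts needed on elliptic symbols.

\section{Preliminaries}\label{S2}

From now on we use the variable $y=\ln x$. Then $D=\partial_y$, $\cD=C_c^\infty(\R)$, $\hat f(z)=\int_\R e^{-zy}f\,\rd y$, and the norm of $X^s$ is $\|f\|_s:=\|e^{-sy}f\|_{L_p(\R)}$. Dilations become the translations $U_hf:=f(\cdot+h)$, and
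\begin{equation}\label{scal}
\|U_hf\|_s=e^{sh}\|f\|_s,\qquad\cA U_h=e^{\gamma h}U_h\cA,\qquad\|e^{\gamma y}f\|_\tau=\|f\|_\sigma.
\end{equation}
We refer to $\{\re z=s\}$ as the line $s$, write $\W_s:=\W_{\{s\}}$, and set
$$
\Sigma_\vartheta:=\{\lambda\in\C\setminus\{0\}\,|\,|\arg\lambda|\le\vartheta\},\quad\vartheta\in[0,\pi).
$$

If $F=c+\hat k\in\C+\W_J$, then $F(D)f:=cf+k*f$ is bounded on $X^s$ for $s\in J$. If $F$ is holomorphic and polynomially bounded on an open strip containing the line $s$, then $F(D)$ is defined on $e^{sy}\cS'(\R)$ by applying the Fourier multiplier $F(s+i\xi)$ to $e^{-sy}f$ and multiplying by $e^{sy}$. This calculus is multiplicative, it agrees with the previous one, and $F(D)e^{wy}=e^{wy}F(D+w)$. If $f\in e^{sy}\cS'$ for two lines of the strip, the two definitions of $F(D)f$ coincide. Indeed, for $\psi\in\cD$, Cauchy's theorem shows that $F(-D)\psi$ does not depend on the line, and its cut-offs converge in both spaces $e^{-sy}\cS$.

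We use two classical facts. The first follows from the Paley--Wiener theorem and the Cauchy--Schwarz inequality, and the second is the Wiener--L\'evy theorem, see \cite{Kr}.

\begin{lem}\label{Lw}
{\rm(a)} Let $J$ be a compact subinterval of an open interval $J'$. If $F$ is holomorphic on $\St_{J'}$ and $\|F(s+i\cdot)\|_{L_2}\le B$ for $s\in J'$, then $F\in\W_J$ and $\|F\|_{\W_J}\le C(J,J')B$.

{\rm(b)} If $Q\in1+\W_\tau$ has no zero, then $1/Q\in1+\W_\tau$. If also its winding number $\wind Q$ vanishes, then $Q=e^{F}$ with $F\in\W_\tau$.
\end{lem}

Let $\Psi$ be regular. For compact $J\subset I$ and large $M$ we have $\Psi/\Psi_M\in1+\W_J$, so that $\Psi$ has finitely many zeros in $\St_J$. We introduce the Banach spaces
$$
H:=\{f\in X^\tau\,|\,\Psi(D)f\in X^\tau\}=(1/\Psi_M)(D)X^\tau,\qquad Y:=H\cap X^\sigma,
$$
with norms $\|\Psi_M(D)f\|_\tau$ and $\|\Psi_M(D)f\|_\tau+\|f\|_\sigma$.

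\begin{lem}\label{Le}
{\rm(a)} The space $\cD$ is dense in $H$ and in $Y$. Consequently, its intersection with a closed subspace of finite codimension of either space is dense in that subspace.

{\rm(b)} Let $r$ be rational with $r(\infty)=1$, and assume that $\Phi:=r\Psi$ has neither zeros nor poles on the line $\tau$. Then $\Phi/\Psi_M\in1+\W_\tau$, and $\Phi(D):H\to X^\tau$ is an isomorphism.

{\rm(c)} Let $w=\sum_jP_j(y)e^{i\xi_jy}$ be a finite sum with polynomials $P_j$ and distinct real $\xi_j$. If $w\in L_r((-\infty,0))$ with $r<\infty$, then $w=0$. If $w\in L_\infty((-\infty,0))$, then all $P_j$ are constant.
\end{lem}

\begin{proof}
(a) Mollification converges in both spaces. For $\psi\in\cD$, the functions $\psi*(\mathbf 1_{(-R,R)}f)\in\cD$ converge to $\psi*f$ as $R\to\infty$, because $\Psi(D)\psi\in e^{\tau y}\cS$.

(b) The function $(r-1)\Psi/\Psi_M$ is holomorphic and $O(1/|z|)$ on a strip around the line $\tau$. Now apply Lemma~\ref{Lw}.

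(c) The translates of $w$ span a finite-dimensional space which is invariant under $D$ and whose elements have the same integrability as $w$. It contains $e^{i\xi_jy}$ if $P_j\ne0$, and $ye^{i\xi_jy}$ if $P_j$ is not constant.
\end{proof}

For $\vartheta\in[0,\pi)$, we say that $(P_\vartheta)$ holds if there are $C$ and $M_0$ such that
\begin{equation*}
|\mu|\,\|v\|_\tau\le C\|(\mu+\Psi(D))v\|_\tau,\qquad v\in\cD,\quad\mu\in\Sigma_\vartheta,\quad|\mu|\ge M_0.\tag{$P_\vartheta$}
\end{equation*}
This estimate extends to $v\in H$, and $M+\Psi(D):H\to X^\tau$ is invertible for large $M$. By the method of continuity and \cite[Theorem~II.4.6]{EN}, the operator $-\Psi(D)$ therefore generates an analytic semigroup of angle $\theta$ on $X^\tau$ if and only if $(P_\vartheta)$ holds for all $\vartheta<\pi/2+\theta$. In case (r2), $\Psi(D)$ is bounded and $(P_\vartheta)$ always holds.

\section{The Generators and their Semigroups in $L_{p,m}$}\label{S3}

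Throughout this section, $\gamma>0$, $\Psi$ is regular, and $\tau\in I$. We use the Gaussian windows $\phi_h$ and the norm $\tn{\cdot}$ of Lemma~\ref{LA}. The first result shows that $(P_\vartheta)$ is necessary.

\begin{lem}\label{Lnec}
Assume that $|\lambda|\|v\|_\sigma\le C\|(\lambda+\cA)v\|_\sigma$ for all $v\in\cD$ and all large $\lambda\in\Sigma_\vartheta$. Then $(P_\vartheta)$ holds.
\end{lem}

\begin{proof}
We may assume (r1). Replacing $v$ by its translates and using \eqref{scal}, we obtain
$$
\|\lambda e^{\gamma y}v\|_\tau\le C\|(\lambda e^{\gamma y}+\Psi(D))v\|_\tau
$$
for all $\lambda\in\Sigma_\vartheta$. Given $u\in\cD$ and $\mu\in\Sigma_\vartheta$, we choose $v=\phi_hu$ and $\lambda=\mu e^{-\gamma h}$ and take the $L_p$-norm in $h$. With $M=M_\ve$, Lemma~\ref{LA} gives
$$
(1-\ve)|\mu|\|u\|_\tau\le C\big(\|(\mu+\Psi(D))u\|_\tau+\ve|\mu|\|u\|_\tau+\ve\|\Psi_M(D)u\|_\tau\big).
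$$
For $|\mu|\ge M$ we have $\|\Psi_M(D)u\|_\tau\le\|(\mu+\Psi(D))u\|_\tau+2|\mu|\|u\|_\tau$, and the claim follows for small $\ve$.
\end{proof}

For $Q\in1+\W_\tau$ without zeros, we define the operator
$$
T_Q:=e^{-\gamma y}Q(D)\Psi_M(D),\qquad\dom(T_Q):=Y,
$$
in $X^\sigma$. By Lemma~\ref{Lw}~(b), its graph norm is equivalent to the norm of $Y$. We begin with $Q=1$.

\begin{prop}\label{Pmod}
Assume $(P_\vartheta)$ and let $M$ be large. Then $\lambda+T_1$ is bijective for $\lambda\in\Sigma_\vartheta$, and
\begin{equation}\label{mod}
|\lambda|\|u\|_\sigma+\|\Psi_M(D)u\|_\tau\le C\|(\lambda+T_1)u\|_\sigma,\qquad u\in Y,\quad\lambda\in\Sigma_\vartheta.
\end{equation}
\end{prop}

\begin{proof}
In case (r2), $T_1$ is the multiplication by $ce^{-\gamma y}$ and the claim is clear. Assume (r1).

\noindent{\bf(i)} For $\mu\in\Sigma_\vartheta\cup\{0\}$ we have $M+\mu\in\Sigma_\vartheta$ and $|M+\mu|\ge c_\vartheta(M+|\mu|)$. Hence there is $C_1$, independent of large $M$, such that
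\begin{equation}\label{froz}
\|\mu v\|_\tau+\|\Psi_M(D)v\|_\tau\le C_1\|(\mu+\Psi_M(D))v\|_\tau,\qquad v\in\cD.
\end{equation}
For $t\in[0,\infty]$, let $V_t(y):=\min\{e^{\gamma y},t\}$. Then
$$
|V_t(h)-V_t(y)|\le\big(e^{\gamma|y-h|}-1\big)V_t(y).
$$
Given $u\in\cD$, put $N:=\|\lambda V_tu\|_\tau+\|\Psi_M(D)u\|_\tau$. We apply \eqref{froz} with $v=\phi_hu$ and $\mu=\lambda V_t(h)$ and take the $L_p$-norm in $h$ of each of the two terms on the left. For $M\ge M_\ve$, Lemma~\ref{LA} yields
$$
(1-\ve)N\le2C_1\big(\|(\lambda V_t+\Psi_M(D))u\|_\tau+\ve N\big).
$$
With $\ve=1/(2+4C_1)$, this gives
\begin{equation}\label{apr}
\|\lambda V_tu\|_\tau+\|\Psi_M(D)u\|_\tau\le4C_1\|(\lambda V_t+\Psi_M(D))u\|_\tau.
\end{equation}
By density, \eqref{apr} holds on $H$ for $t<\infty$ and on $Y$ for $t=\infty$. The latter case is \eqref{mod}.

\noindent{\bf(ii)} For $t\in[0,\infty)$, the operators $\lambda V_t+\Psi_M(D):H\to X^\tau$ depend continuously on $t$, and the one for $t=0$ is invertible. By \eqref{apr}, all of them are. Given $f\in X^\tau$, let $u_t\in H$ be the preimage of $f$. The families $V_tu_t$ and $\Psi_M(D)u_t$ are bounded in $X^\tau$. Since $1/\Psi_M\in\W_\tau$, the family $e^{-\tau y}u_t$ is bounded and equicontinuous under translations in $L_p(\R)$. Along a sequence $t\to\infty$, it therefore converges in $L_{p,\mathrm{loc}}$ and in $\cS'$ to a limit $e^{-\tau y}u$. Fatou's lemma gives $u\in X^\tau\cap X^\sigma$, and $(\lambda e^{\gamma y}+\Psi_M(D))u=f$ in the sense of distributions. Thus $u\in Y$ and $(\lambda+T_1)u=e^{-\gamma y}f$.
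\end{proof}

The next result is the central step: the factor $Q$ matters only through its winding number.

\begin{prop}\label{Pind}
Assume $(P_\vartheta)$, and let $M$ be large and $\lambda\in\Sigma_\vartheta$. Then $\lambda+T_Q$ is a Fredholm operator of index $-\wind Q$. If $\wind Q=0$, then $\lambda+T_Q$ is bijective, and $T_Q$ is similar to operators $T_{\tilde Q}$ with $\|\tilde Q-1\|_{\W_\tau}$ arbitrarily small.
\end{prop}

\begin{proof}
Let $R\in1+\W_{[\sigma,\tau]}$ have no zero on the lines $\sigma$ and $\tau$. Then $R(D)$ is an automorphism of $X^\sigma$ which maps $Y$ into itself, and
\begin{equation}\label{sim}
R(D)(\lambda+T_Q)=(\lambda+T_{\tilde Q})R(D)\ \text{ on }Y,\qquad\tilde Q(z):=Q(z)\frac{R(z-\gamma)}{R(z)}.
\end{equation}

\noindent{\bf(i)} Let $\wind Q=0$, so that $Q=e^{\hat\ell}$ with $\hat\ell\in\W_\tau$. For $L>1$, set
$$
\ell_L:=\ell\,\mathbf 1_{\{1/L<|y|<L\}},\qquad k:=\frac{\ell_L}{1-e^{\gamma y}},\qquad R:=e^{\hat k}.
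$$
The function $k$ is integrable and compactly supported. Hence $R^{\pm1}\in1+\W_{[\sigma,\tau]}$, and $R(D)$ is also an automorphism of $Y$. Since $\hat k(z)-\hat k(z-\gamma)=\hat\ell_L(z)$, we have $\tilde Q=e^{\hat\ell-\hat\ell_L}$, which tends to $1$ in norm as $L\to\infty$. As
\begin{equation}\label{pert}
\|(T_{\tilde Q}-T_1)u\|_\sigma\le\|\tilde Q-1\|_{\W_\tau}\|\Psi_M(D)u\|_\tau,
\end{equation}
Proposition~\ref{Pmod} and a Neumann series show that $\lambda+T_{\tilde Q}$ is bijective for large $L$. By \eqref{sim}, so is $\lambda+T_Q$.

\noindent{\bf(ii)} Now take $R(z):=(z-s)/(z-a)$ with $\sigma<s<\tau<a$. Its winding number is $1$ on the line $\tau$ and $0$ on the line $\sigma$, so $\wind\tilde Q=\wind Q-1$. The inverses of $R(D)$ on $H$ and on $X^\sigma$ map $v$ to
$$
v+(s-a)\int_{-\infty}^ye^{s(y-t)}v(t)\,\rd t\quad\text{ and }\quad v-(s-a)\int_y^\infty e^{s(y-t)}v(t)\,\rd t,
$$
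respectively. For $v\in Y$, these agree if and only if $\hat v(s)=0$. Thus $R(D):Y\to Y$ is injective with closed range of codimension one. By \eqref{sim}, $\lambda+T_Q$ is Fredholm if and only if $\lambda+T_{\tilde Q}$ is, and then
$$
\ind(\lambda+T_Q)=\ind(\lambda+T_{\tilde Q})-1.
$$
Starting from (i), induction in both directions completes the proof.
\end{proof}

We turn to the operators $A_q$. For an admissible $q$, put $a:=\tau+1$ and
$$
\tilde q(z):=q(z)\prod_{\zeta\in Z_q}(z-\zeta),\qquad\rho(z):=\frac{\tilde q(z)}{(z-a)^{\deg\tilde q}},\qquad\Phi:=\frac\Psi\rho.
$$
Then $\Phi$ is holomorphic and has no zero on the line $\tau$. The operator $\rho(D)$ is an automorphism of $X^s$ for each $s<\tau$ to the left of the roots of $\tilde q$, in particular for $s=\sigma$, and its inverse is the same convolution for all these $s$. Recalling that $Z_q=\emptyset$ when $p>1$, we set
$$
Y_q:=\{v\in Y\,|\,\hat v(\zeta)=0\text{ for }\zeta\in Z_q\}.
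$$
This is a closed subspace of $Y$ of codimension $\#Z_q$.

\begin{lem}\label{Ldom}
The operator $A_q$ is a dilation-invariant realization of $\cA$ with
$$
\dom(A_q)=\{f\in X^\sigma\,|\,\rho(D)f\in Y_q\}.
$$
This domain is contained in $X^s$ for some $s\in I\cap(\sigma,\tau)$. For $f\in\dom(A_q)$ and $v:=\rho(D)f$,
\begin{equation}\label{Aq}
A_qf=e^{-\gamma y}\Phi(D)v,\qquad\rho(D)A_qf=T_Qv,\qquad Q(z):=\rho(z-\gamma)\frac{\Phi(z)}{\Psi_M(z)}.
\end{equation}
\end{lem}

\begin{proof}
Choose $s\in I\cap(\sigma,\tau)$ to the left of the roots of $\tilde q$. If $v\in Y_q$, then $v\in X^s$, so $f:=\rho(D)^{-1}v$ belongs to $X^\sigma\cap X^s$. By Lemma~\ref{Le}~(b), $\Psi(D)f=\Phi(D)v\in X^\tau$. Hence $f\in D_{\max}$, and \eqref{Aq} holds with $\cA$ in place of $A_q$. The restriction of $\cA$ to $\rho(D)^{-1}Y_q$ is thus similar to $T_Q|_{Y_q}$ and is closed. Its domain is invariant under translations.

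It remains to see that $E_q$ is a core. Solving an ordinary differential equation from $y=+\infty$ shows that $q(D)E_q=\cD$. Therefore
$$
\rho(D)E_q=(D-a)^{-\deg\tilde q}\prod_{\zeta\in Z_q}(D-\zeta)\,\cD.
$$
This space is contained in $Y_q$. It contains $\prod_{\zeta\in Z_q}(D-\zeta)\cD=\cD\cap Y_q$, which is dense in $Y_q$ by Lemma~\ref{Le}~(a).
\end{proof}

If $q$ divides $q_1$, then $A_q\subset A_{q_1}$, and least common multiples of admissible polynomials are admissible. There is an admissible polynomial $q_0$ dividing all others. Its roots are the zeros of $\Psi$ on the line $\tau$, with their full multiplicity if $p>1$ and with multiplicity lowered by one if $p=1$.

\begin{lem}\label{Lmm}
{\rm(a)} The space $\cD$ is a core for $A_{q_0}$.

{\rm(b)} Each $f\in D_{\max}$ belongs to $\dom(A_q)$ for some admissible $q$.
\end{lem}

\begin{proof}
(a) Since $\rho(D)\cD\supset\tilde q_0(D)\cD$, it suffices to show that a continuous functional $\Lambda$ on $Y$ which vanishes on $\tilde q_0(D)\cD$ also vanishes on $Y_{q_0}$. On $\cD$, such a functional is given by a solution of $\tilde q_0(-D)w=0$, that is, by $w=\sum_\zeta P_\zeta(y)e^{-\zeta y}$, where $\zeta$ runs over the zeros of $\Psi$ on the line $\tau$.

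For $\psi\in\cD$, let $w_\psi(y):=\int w(y+t)\psi(t)\,\rd t$. If $g\in\cD$ is supported in $(-\infty,0)$, then $\|g\|_\sigma\le\|g\|_\tau$, and thus
$$
\Big|\int g\,w_\psi\,\rd y\Big|=|\Lambda(\psi*g)|\le C_\psi\|g\|_\tau.
$$
Hence $e^{\tau y}w_\psi\in L_{p'}((-\infty,0))$. The functions $w_\psi$ form a finite-dimensional space and approximate $w$ locally uniformly, so $w$ is one of them. By Lemma~\ref{Le}~(c), $w=0$ if $p>1$, and the $P_\zeta$ are constant if $p=1$. As $\cD$ is dense in $Y$, the functional $\Lambda$ vanishes on $Y_{q_0}$ in both cases.

(b) Since $\{s\,|\,f\in X^s\}$ is an interval which contains $\sigma$ and meets $I$, there is $s\in I\cap[\sigma,\tau)$ with $f\in X^s$. Let $q$ and $q_*$ be the monic polynomials whose roots, with multiplicity, are the zeros of $\Psi$ in $\St_{(s,\tau]}$ and on the line $s$, respectively. Then $q$ is admissible and $Z_q=\emptyset$. Put $\rho_*:=q_*/(z-a)^{\deg q_*}$ and $w:=\rho(D)f\in X^\sigma\cap X^s$.

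The function $\rho_*/\Phi$ is holomorphic and bounded on an open strip containing $\St_{[s,\tau]}$. We apply it to $\Psi(D)f\in X^\tau$ on the lines $s$ and $\tau$ and obtain $\rho_*(D)w\in H$ from Lemma~\ref{Le}~(b). As $\rho_*(D)$ is an automorphism of $H$, there is $v\in H$ with $\rho_*(D)v=\rho_*(D)w$. Then $q_*(D)(w-v)=0$ and $e^{-sy}(w-v)\in L_p((-\infty,0))$. Lemma~\ref{Le}~(c) gives $w=v$, so that $\rho(D)f\in Y$.
\end{proof}

\begin{prop}\label{Pq}
Assume $(P_\vartheta)$. If $q$ is admissible and $\lambda\in\Sigma_\vartheta$, then $\lambda+A_q$ is a Fredholm operator with
\begin{equation}\label{index}
\ind(\lambda+A_q)=\deg q-n(\tau+).
\end{equation}
If this index is zero, then $\lambda+A_q$ is bijective.
\end{prop}

\begin{proof}
\noindent{\bf(i)} The winding number of $\rho$ is $0$ on the line $\sigma$ and $\deg\tilde q$ on lines slightly to the right of $\tau$. Hence the function $Q$ in \eqref{Aq} satisfies $\wind Q=n(\tau+)-\deg\tilde q$. Restricting $\lambda+T_Q$ to $Y_q$ lowers its index by $\#Z_q=\deg\tilde q-\deg q$. Proposition~\ref{Pind} now gives \eqref{index}, as well as the last claim when $Z_q=\emptyset$.

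\noindent{\bf(ii)} It remains to treat $p=1$ with index zero. Suppose that $(\lambda+A_q)u=0$ with $u\ne0$. Then some $w\ne0$ in $e^{-\sigma y}L_\infty(\R)$ annihilates the range of $\lambda+A_q$. By \eqref{scal},
$$
(\lambda+A_q)U_hu=\lambda(1-e^{\gamma h})U_hu,
$$
so that $\langle U_hu,w\rangle=0$ for all $h\ne0$.

Fix $\psi\in\cD$ and let $F(h):=\langle U_h\psi,w\rangle$. Then $|F(h)|\le Ce^{\sigma h}$. Since $\lambda F(h)=-e^{\gamma h}\langle U_h\cA\psi,w\rangle$, we also have $|F(h)|\le Ce^{\tau h}$. By Fubini's theorem,
$$
(F*u)(h)=\int\psi(t)\,\langle U_{h-t}u,w\rangle\,\rd t=0.
$$
Now $u\in X^\sigma\cap X^s$ for some $s\in(\sigma,\tau)$ by Lemma~\ref{Ldom}. Thus $\hat F$ and $\hat u$ are holomorphic on $\St_{(\sigma,s)}$ and $\hat F\hat u=0$ there. As $u\ne0$, we get $F=0$. Hence $\langle\psi,w\rangle=0$ for all $\psi\in\cD$, a contradiction. So $\lambda+A_q$ is injective, and therefore bijective.
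\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The degrees of the admissible polynomials are all the integers from
$$
\deg q_0=n(\tau+)-n(\tau-)-N_p
$$
up to the number $n(\tau+)-n(\sigma+)$ of zeros of $\Psi$ in $\St_{I\cap(\sigma,\tau]}$, which may be infinite. Hence \eqref{W} holds if and only if there is an admissible polynomial of degree $n(\tau+)$.

\smallskip
\noindent{\bf(i) Necessity.} Let $A$ be a realization of $\cA$ such that $-A$ generates a strongly continuous semigroup, and fix a large $\lambda>0$. Lemma~\ref{Lnec} gives $(P_0)$, so Proposition~\ref{Pq} applies. Since $A$ is closed, $A_{q_0}\subset A$ by Lemma~\ref{Lmm}~(a). Since $\lambda+A$ is bijective and $\lambda+A_{q_0}$ is Fredholm, $\dom(A_{q_0})$ has finite codimension in $\dom(A)$. By Lemma~\ref{Lmm}~(b), there is an admissible $q_1$ with
\begin{equation}\label{sand}
A_{q_0}\subset A\subset A_{q_1}.
\end{equation}
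Now $\lambda+A_{q_0}$ is injective and $\lambda+A_{q_1}$ is surjective. By \eqref{index}, $\deg q_0\le n(\tau+)\le\deg q_1$, which proves (a). If the semigroup is analytic of angle $\theta$, then Lemma~\ref{Lnec} gives $(P_\vartheta)$ for all $\vartheta<\pi/2+\theta$. This proves the necessity in (b).

\smallskip
\noindent{\bf(ii) Sufficiency.} Let $q$ be admissible of degree $n(\tau+)$, and assume $(P_\vartheta)$ for all $\vartheta<\pi/2+\theta$. By Proposition~\ref{Pq}, $\lambda+A_q$ is invertible for $\lambda\in\Sigma_\vartheta$. By \eqref{scal}, the norm of $\lambda(\lambda+A_q)^{-1}$ depends only on $\arg\lambda$. Being continuous, it is bounded on $\Sigma_\vartheta$. Thus $-A_q$ generates a bounded analytic semigroup of angle $\theta$.

\smallskip
\noindent{\bf(iii) Classification.} Let $A$ in (i) be dilation-invariant. For each admissible $q$, the quotient $E_q/\cD$ is finite-dimensional. Hence $\dom(A_{q_0})+E_q$ is closed in the graph norm and equals $\dom(A_q)$. By \eqref{sand},
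$$
\dom(A)=\dom(A_{q_0})+\big(E_{q_1}\cap\dom(A)\big).
$$
Taking germs at $y=-\infty$ identifies $E_{q_1}/\cD$ with $\ker q_1(D)$. The image of $E_{q_1}\cap\dom(A)$ is a translation-invariant subspace containing $\ker q_0(D)$. It is thus $\ker q(D)$ for a monic $q$ with $q_0\,|\,q\,|\,q_1$. This $q$ is admissible and $A=A_q$. Finally, $\deg q=n(\tau+)$ by \eqref{index}.

\smallskip
\noindent{\bf(iv) Maximal regularity.} Let $p>1$. We recall Weis' theorem \cite{We}. If $-B$ generates a bounded analytic semigroup on an $L_p$-space, then $B$ has maximal regularity if and only if
\begin{equation}\label{Rb}
\|\lambda u\|\le C\|(\lambda+B)u\|
\end{equation}
for all finite families $u=(u_j)$ in $\dom(B)$ and all diagonal matrices $\lambda$ with entries in $\Sigma_{\pi/2}$, the norm being that of $L_p(\ell_2)$.

If $M_0+\Psi(D)$ satisfies \eqref{Rb}, then \eqref{froz} holds for such families and matrices, uniformly in $M\ge M_0$. Indeed, $|\mu|\le|\mu+M-M_0|$ when $\re\mu\ge0$. Lemma~\ref{LA}, step (i) of the proof of Proposition~\ref{Pmod}, and \eqref{pert} apply without change to $\ell_2$-valued functions. Hence \eqref{mod} holds in this form for large $M$; in case (r2) it is a pointwise estimate. It follows that $T_{\tilde Q}$ satisfies \eqref{Rb} when $\|\tilde Q-1\|_{\W_\tau}$ is small. Since $Z_q=\emptyset$, the operator $A_q$ is similar to such an operator by \eqref{Aq} and Proposition~\ref{Pind}.
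\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $S(t):=e^{-tA_q}$. By \eqref{Aq} and Lemma~\ref{Le}~(a),~(b), the closure of the range of $A_q$ is
$$
X_0:=\{f\in X^\sigma\,|\,\hat f(\zeta-\gamma)=0\text{ for }\zeta\in Z_q\}.
$$
In particular, these moments are conserved. Since $\|A_qS(t)\|\le C/t$ and $S$ is bounded, $S(t)f\to0$ for $f\in X_0$. This proves the theorem if $Z_q=\emptyset$.

Let $\zeta\in Z_q$. Choose $\psi\in\cD$ with $\Phi(\zeta)\hat\psi(\zeta)=1$ and $\hat\psi=0$ on $Z_q\setminus\{\zeta\}$, and set $f_\zeta:=e^{-\gamma y}\Phi(D)\psi$. Then
\begin{equation}\label{dec}
f-\sum_{\zeta\in Z_q}\hat f(\zeta-\gamma)f_\zeta\in X_0,\qquad f\in X^\sigma.
\end{equation}
Since $(D-\zeta)\psi\in Y_q$, it follows from \eqref{Aq} that $(D-\zeta+\gamma)f_\zeta=A_qg$ for some $g\in\dom(A_q)$. The operators $\Theta_h:=e^{-(\zeta-\gamma)h}U_h$ are isometries of $X^\sigma$, and $S(t)\Theta_h=\Theta_hS(e^{\gamma h}t)$ by \eqref{scal}. Moreover,
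$$
\frac{\rd}{\rd h}S(1)\Theta_hf_\zeta=S(1)\Theta_hA_qg=e^{-\gamma h}A_qS(1)\Theta_hg
$$
has norm $O(e^{-\gamma h})$. Hence $S(1)\Theta_hf_\zeta=\Theta_hS(e^{\gamma h})f_\zeta$ has a limit $G_\zeta$ as $h\to\infty$. For $t=e^{\gamma h}$ we have $\Theta_{-h}G_\zeta=u_\zeta(t)$, so that $\|S(t)f_\zeta-u_\zeta(t)\|_\sigma\to0$. Together with \eqref{dec}, this gives the claimed convergence. Finally,
$$
S(t)\Theta_{h'}f_\zeta=\Theta_{-h}S(1)\Theta_{h+h'}f_\zeta\longrightarrow u_\zeta(t)\quad\text{ as }h'\to\infty.
$$
Therefore $S(t')u_\zeta(t)=u_\zeta(t+t')$ for $t,t'>0$, and $u_\zeta$ is a solution.
\end{proof}

\section{Differential Operators}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $I=\R$ and $\Psi(s+i\xi)\sim(-1)^ka_{2k}\xi^{2k}$ as $|\xi|\to\infty$. Thus $\Psi$ is elliptic of order $2k$ and angle $|\arg((-1)^ka_{2k})|$, and Proposition~\ref{PB} applies.

On a line $s$ without roots, $\Psi_M$ avoids $(-\infty,0]$ for large $M$ and has the same limiting argument at both ends. It therefore does not contribute to $n(s)$. The argument of $z-z_j$ changes by $\pi$ if $\re z_j<s$ and by $-\pi$ otherwise. Hence
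$$
n(\tau+)=\#\{j\,|\,\re z_j\le\tau\}-k.
$$
An admissible polynomial of this degree is thus obtained by discarding exactly $k$ of the roots with real part at most $\tau$, which we number $z_1,\dots,z_k$. Admissibility means precisely that the remaining roots have real part greater than $\sigma$ and that the discarded ones satisfy (c1) or (c2). The claims follow from Theorem~\ref{T1} and the first paragraph of its proof.
\end{proof}

\section{The Diffusion-Growth-Fragmentation Semigroup}\label{S5}

Applying \eqref{dgf} to powers gives $\mathcal{L}=-\cA$ with
$$
\gamma=2-\alpha,\qquad\Psi(z)=-\kappa(j),\qquad j=\gamma-1-z.
$$
For $p=1$, the points $z=\tau$ and $z=\sigma$ correspond to $j=m$ and $j=m+2-\alpha$. If $\alpha>2$, we perform the inversion $x\mapsto1/x$ and keep the notation. This preserves these two correspondences and makes $j$ an increasing function of $z$. In both cases we then have $\gamma>0$, the interval $I$ corresponds to $j>j_0$, and
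\begin{equation}\label{levy}
\Psi(D)u=-d\,u''+b_1u'+b_0u-\Pi*u,
\end{equation}
where $b_0,b_1\in\R$ and $\Pi$ is a non-negative measure with $\int e^{-sy}\Pi(\rd y)<\infty$ for $s\in I$. If $d>0$, then $\Psi$ is elliptic of order $2$ and angle $0$. If $d=g=0$, then (r2) holds. In either case, $\Psi$ is strictly concave on $I$ with $\Psi''<0$, and
\begin{equation}\label{ridge}
\re\Psi(s+i\xi)>\Psi(s),\qquad s\in I,\quad\xi\ne0.
\end{equation}
Let $z_-\le z_+$ be the endpoints of the non-empty interval $\{s\in I\,|\,\Psi(s)\ge0\}$.

\begin{lem}\label{Lk}
Condition \eqref{W} holds if and only if $\sigma<z_+$ and $\tau\ge z_-$. In that case, let $q$ be the monic polynomial whose roots are the zeros of $\Psi$ with $z_+\le\re z\le\tau$, counted with multiplicity, except that $z_+$ is counted only once. Then $q$ is admissible and $\deg q=n(\tau+)$.
\end{lem}

\begin{proof}
By \eqref{ridge}, $n=0$ on $(z_-,z_+)$, and a real zero of $\Psi$ is the only zero on its line. If $z_-<z_+$, then those of $z_\pm$ which lie in $I$ are simple zeros. Hence $n=-1$ just to the left of $z_-$ and $n=1$ just to the right of $z_+$, whenever these points lie in $I$.

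The same is true if $z_-=z_+$. Indeed, for small $\delta>0$ we have $n(z_++\delta)-n(z_+-\delta)=2$, since the zero is double. These two winding numbers are unchanged if $\Psi$ is replaced by $\Psi+\ve$ with $\ve>0$ small. The previous case then gives $\pm n(z_+\pm\delta)\ge1$.

Consequently, $n(\sigma+)\le0$ if and only if $\sigma<z_+$. Moreover, $n(\tau-)\ge0$ if $\tau>z_-$, and $n(\tau-)+N_1=0$ if $\tau=z_-$, while $n(\tau-)+N_1\le n(\tau+)\le-1$ if $\tau<z_-$. The statement on $q$ follows by counting zeros.
\end{proof}

For this $q$, we call $-A_q$ the \emph{Dirichlet realization} of $\mathcal{L}$.

\begin{proof}[Proof of Theorem~\ref{T4}]
In terms of $j$, the conditions in Lemma~\ref{Lk} are (c1) and (c2). Theorem~\ref{T1} therefore gives their necessity and shows that the Dirichlet realization generates a bounded analytic semigroup of angle $\pi/2$.

\smallskip
\noindent{\bf(i)} We prove positivity and contractivity. Let $s_*:=\min\{\tau,z_+\}$, $\lambda>0$, and let $f\in\cD$ be real. Since $q$ has real coefficients, $u:=(\lambda+A_q)^{-1}f$ is real. All roots of $\tilde q$ have real part at least $s_*$, so $u\in X^s$ for $s\in I\cap(\sigma,s_*)$. If $d>0$, then $u\in W^2_{1,\mathrm{loc}}$ by \eqref{levy}. Kato's inequality and $\Pi\ge0$ give
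$$
\Psi(D)u_+\le\mathbf 1_{\{u>0\}}\Psi(D)u\le e^{\gamma y}(f_+-\lambda u_+)
$$
in the sense of distributions. We test with $e^{-sy}\chi(y/R)$, where $0\le\chi\in\cD$ equals $1$ near $0$, and let $R\to\infty$. This yields
\begin{equation}\label{kato}
\lambda\|u_+\|_{s-\gamma}\le\|f_+\|_{s-\gamma}-\Psi(s)\|u_+\|_s.
\end{equation}
If $s_*>z_-$, then $\Psi(s)>0$ for $s<s_*$ close to $s_*$.

If $s_*=z_-$, then $s_*$ is a zero of $\Psi$ of multiplicity $k\in\{1,2\}$. It has multiplicity $k-1$ as a root of $q$ and at most $k$ as a root of $\tilde q$, and all other roots of $\tilde q$ lie further to the right. With $\delta:=s_*-s$, we have $|\Psi(s)|=O(\delta^k)$, and the norm of $\rho(D)^{-1}$ on $X^s$ is $O(\delta^{-k})$. By Lemma~\ref{Ldom}, the seminorms $v\mapsto|\Psi(s)|\|v\|_s$ are thus uniformly bounded by the graph norm of $A_q$. For $v$ in the core $E_q$ we have $\|v\|_s=O(\delta^{1-k})$. Hence $|\Psi(s)|\|v\|_s\to0$ as $s\uparrow s_*$ for every $v\in\dom(A_q)$.

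In both cases, \eqref{kato} and Fatou's lemma give
$$
\lambda\|u_+\|_{s_*-\gamma}\le\|f_+\|_{s_*-\gamma}.
$$
Thus $f\le0$ implies $u\le0$, so the resolvent and the semigroup are positive. If $m\in K$, then $s_*=\tau$, and the inequality shows that $\lambda(\lambda+A_q)^{-1}$ is a contraction on $X^\sigma$. The semigroup is then contractive.

\smallskip
\noindent{\bf(ii)} Let $g=0$ and $m=1$, so that $\Psi(\tau)=0$ and $\hat f(\tau-\gamma)$ is the mass of $f$. If $\Psi'(\tau)\ge0$, then $\tau=z_-$ and $Z_q=\{\tau\}$. Otherwise $\tau=z_+>z_-$ and $Z_q=\emptyset$. Since
$$
\Psi'(\tau)=\operatorname{sign}(2-\alpha)\,\kappa'(1),\qquad\kappa'(1)=d-\int_{(0,1)}r|\ln r|\,\nu(\rd r),
$$
the first alternative is \eqref{thr}. Theorem~\ref{T2} completes the proof.
\end{proof}

\appendix

\section{Estimates for Commutators}

For a family $(g_h)_{h\in\R}$ in $X^\tau$, we set $\tn{g_h}:=\big(\int_\R\|g_h\|_\tau^p\,\rd h\big)^{1/p}$.

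\begin{lem}\label{LA}
Assume {\rm(r1)} and let $\ve>0$. There are a Gaussian $\phi$ and $M_\ve>0$ such that the windows $\phi_h:=\phi(\cdot-h)$ satisfy
\begin{equation}\label{a1}
\tn{\phi_hu}=\|u\|_\tau,\qquad\tn{(e^{\gamma|y-h|}-1)\phi_hu}\le\ve\|u\|_\tau
\end{equation}
for $u\in X^\tau$, and
\begin{equation}\label{a2}
\tn{\Psi(D)(\phi_hu)-\phi_h\Psi(D)u}\le\ve\|\Psi_M(D)u\|_\tau
\end{equation}
for $u\in\cD$ and $M\ge M_\ve$.
\end{lem}

\begin{proof}
By Fubini's theorem, \eqref{a1} holds for a sufficiently narrow centered Gaussian with $\|\phi\|_{L_p}=1$. Fix such a $\phi$, choose $b>0$ with $J:=[\tau-b,\tau+b]\subset I$, and put $\delta_M:=\|\Psi'/\Psi_M\|_{\W_J}$. For $|\re w|\le b$, the function
$$
F_w(z):=\frac{\Psi_M(z+w)}{\Psi_M(z)}-1=\exp\Big(w\int_0^1\frac{\Psi'}{\Psi_M}(z+tw)\,\rd t\Big)-1
$$
belongs to the Banach algebra $\W_\tau$ and has norm at most $e^{\delta_M|w|}-1$. Inserting the inversion formula for $\phi$, we obtain, for either choice of sign,
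$$
\Psi(D)(\phi_hu)-\phi_h\Psi(D)u=\frac1{2\pi i}\int_{\re w=\pm b}\hat\phi(w)\,e^{w(y-h)}F_w(D)\Psi_M(D)u\,\rd w.
$$
At each point $(y,h)$ we choose the sign for which $|e^{w(y-h)}|=e^{-b|y-h|}$. By Minkowski's inequality, the left-hand side of \eqref{a2} is at most
$$
\|e^{-b|\cdot|}\|_{L_p}\sum_\pm\int_\R|\hat\phi(\pm b+i\eta)|\big(e^{\delta_M(b+|\eta|)}-1\big)\,\rd\eta\ \|\Psi_M(D)u\|_\tau.
$$
Since $\hat\phi$ has Gaussian decay and $\delta_M\to0$, the integrals tend to zero as $M\to\infty$.
\end{proof}

\section{Elliptic Symbols}

\begin{prop}\label{PB}
Let $\Psi$ satisfy \eqref{ell}. Then {\rm(r1)} holds, and $-\Psi(D)$ generates an analytic semigroup of angle $\pi/2-\omega$ on $X^s$ for all $s\in I$ and $p\in[1,\infty)$. If $p>1$, then $M+\Psi(D)$ has maximal regularity for large $M$.
\end{prop}

\begin{proof}
Let $J\subset I$ be compact, $\vartheta<\pi-\omega$, $z=s+i\xi\in\St_J$, and $\langle\xi\rangle:=1+|\xi|$. For large $\mu\in\Sigma_\vartheta$, it follows from \eqref{ell} that
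$$
|\mu+\Psi(z)|\ge c\big(|\mu|+\langle\xi\rangle^\beta\big).
$$
In particular, $|\Psi'/\Psi_M|\le C\langle\xi\rangle^{\beta-1}/(M+\langle\xi\rangle^\beta)$, which tends to zero in $L_2(\R)$ as $M\to\infty$. As $J$ is arbitrary, Lemma~\ref{Lw}~(a) gives the condition on $\Psi'/\Psi_M$ in (r1).

Next, let $F(\xi):=\mu/(\mu+\Psi(s+i\xi))$. Then
\begin{equation}\label{b1}
|F|+\langle\xi\rangle|F'|\le C\min\Big\{1,\frac{|\mu|}{\langle\xi\rangle^\beta}\Big\},\qquad|1-F|+\langle\xi\rangle|F'|\le C\frac{\langle\xi\rangle^\beta}{|\mu|}.
\end{equation}
Take $\chi_0\in\cD$ with $\chi_0=1$ on $[-1,1]$, and let $\chi_j:=\chi_0(2^{-j}\cdot)-\chi_0(2^{1-j}\cdot)$ for $j\ge1$. If $l$ is the largest integer with $2^{l\beta}\le|\mu|$, then
$$
F=\chi_0(2^{-l}\cdot)-\sum_{j\le l}\chi_j(1-F)+\sum_{j>l}\chi_jF.
$$
The norm of the first term in $\W_s$ does not depend on $l$. By \eqref{b1} and the Carlson--Beurling inequality $\|G\|_{\W_s}^2\le C\|G\|_{L_2}\|G'\|_{L_2}$, the $j$-th term of the sums has norm at most $C2^{-\beta|j-l|}$. Hence $\|\mu/(\mu+\Psi)\|_{\W_s}\le C$. The kernel does not depend on $s$, so the same bound holds in $\W_J$. This completes the proof of (r1) and gives $(P_\vartheta)$ for all $p$.

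Finally, by \eqref{b1}, diagonal matrices whose entries are such functions $F$ satisfy Mikhlin's condition uniformly. For $p>1$, the multiplier theorem for functions with values in a Hilbert space \cite[Theorem~6.1.6]{BL} yields \eqref{Rb} for $B=M+\Psi(D)$ with $M$ large.
\end{proof}

\end{document}
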